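# Chimera's dilemma: basin boundaries with zero uncertainty exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a ring of non-locally coupled Hénon maps have suggested that the boundary between the basins of chimera and incoherent states has uncertainty exponent close to zero. We prove that the exponent is exactly zero in a weak coupling regime of the same network. For every sufficiently small coupling and every sufficiently small nonzero Jacobian, the boundary has full Hausdorff dimension on a residual subset of a parameter interval. For zero Jacobian it has positive volume, on a parameter set of positive measure. It then also has positive area in the plane of initial conditions of a single node, where it is shared by exponentially many basins. The chimera and incoherent basins that we construct are open, and the riddling takes place in the basin of the synchronous state.

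> A ring of identical maps can settle into synchrony, into spatial disorder, or into a chimera that combines order and disorder. The uncertainty exponent measures how quickly the outcome becomes predictable as the initial condition is specified more accurately. A simulation can show that this exponent is small, but not that it vanishes. We prove that it can vanish in a ring of Hénon maps. In the strongest case, a positive fraction of the initial conditions can be sent either to a chimera or to an incoherent state by arbitrarily small changes at one node.

## I. INTRODUCTION

In a chimera, one part of a network of identical units moves coherently while the rest does not [1,2]. Omelchenko et al. [3] found chimeras in rings of logistic maps, with the incoherent nodes scattered between two branches. Semenova et al. [4] obtained them for Hénon maps. These states are related to the frozen random patterns of Kaneko [5]. Caby and Guiraud [6] gave a mathematical treatment of chimeras in globally coupled maps.

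Martens et al. [7] and Rakshit et al. [8] examined the shape and size of chimera basins. Santos et al. [9] varied the initial condition of one node in a ring of 500 Hénon maps. They measured an uncertainty exponent $\gamma\approx0$ between chimera and incoherent states, and interpreted it as riddling. Related numerical evidence has since appeared for Rössler networks [10], switching chimeras [11], and phase oscillators [12]. Long chaotic transients also produce very small exponents [13], so such measurements cannot decide whether $\gamma=0$. We know of no earlier proof for a boundary between chimera and incoherent states.

Here we prove that $\gamma=0$, using the equations and classification of states of Ref. [9], for ring sizes and coupling radii that include theirs. The other parameters differ from those simulated: the coupling is weak, the Jacobian is small, and the nonlinearity is close to 2.

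A basin is riddled if other basins have positive measure in every neighbourhood of each of its points [14]. It is partially riddled if this holds on a subset of positive measure [15]. The usual mechanism is a transversally unstable cycle inside a synchronous attractor that is stable on average [14,16]. Maistrenko et al. [17] studied it for two logistic maps. We use this mechanism, and the main new task is to determine where the expelled orbits go. They leave synchrony with a smooth cosine profile, and we show that this profile can develop into prescribed irregular patterns.

Section II describes the network and constructs the coexisting states. Section III states and proves the theorem on their basin boundaries. Section IV discusses its scope.

## II. NETWORK MODEL

The network of Ref. [9] is

$$
\mathbf x^{(i)}_{t+1}=\mathbf F(\mathbf x^{(i)}_t)+\frac{\sigma\mathbf E}{2R}\sum_{j=i-R}^{i+R}\big[\mathbf F(\mathbf x^{(j)}_t)-\mathbf F(\mathbf x^{(i)}_t)\big],\qquad i\in\mathbb Z_N, \tag{1}
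$$

where $\mathbf F(x,y)=(1-\alpha x^2+y,\beta x)$, $\mathbf E=\operatorname{diag}(1,0)$ and $R=rN$. Let $f(x)=1-\alpha x^2$, acting componentwise on vectors. Then (1) is the map $T(x,y)=(C(f(x)+y),\beta x)$ of $\mathbb R^{2N}$. The symmetric circulant matrix $C$ fixes $\mathbf 1$, and its other eigenvalues are

$$
\kappa_j=1-\sigma+\frac{\sigma}{2R}\left[\frac{\sin(\pi jL/N)}{\sin(\pi j/N)}-1\right],\qquad L=2R+1 .
$$

For $0<\sigma<1/2$ and $3\le L\le N-2$ they lie in $(0,1)$, and the largest, $\kappa$, occurs only for $j=\pm1$. Indeed, in comparing moduli we may replace $L$ by $N-L$ and assume $2\le L\le N/2$. The function $|\sin L\theta/\sin\theta|$ decreases on $(0,\pi/L]$. On $[\pi/L,\pi/2]$ it is at most $1/\sin(\pi/L)$, which is below its value at $\pi/2L\ge\pi/N$.

The eigenspace of $\kappa$ consists of the multiples of the profiles

$$
\xi^\phi_i=\cos(2\pi i/N+\phi).
$$

We write $\Pi$ for the orthogonal projection onto it.

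Put $x=m\mathbf 1+w$ and $y=\bar y\mathbf 1+v$, where $w$ and $v$ have zero spatial mean $\langle\cdot\rangle$. Then

$$
\begin{aligned}
m'&=f(m)+\bar y-\alpha\langle w^2\rangle, & \bar y'&=\beta m,\\
w'&=C\big[f'(m)w+v-\alpha(w^2-\langle w^2\rangle\mathbf 1)\big], & v'&=\beta w .
\end{aligned}\tag{2}
$$

An orbit *synchronises* if $W=(w,v)\to0$. On the synchronous plane $W=0$ the dynamics is that of one Hénon map.

States are classified by the strength of incoherence SI of Gopal et al. [18]. The ring is divided into $M$ boxes of $n$ nodes. For each box, $\chi$ is the long-time average of the standard deviation of its $n$ differences $x_i-x_{i+1}$, which involve $n+1$ nodes. The box is coherent if $\chi<\delta$, and SI is the fraction of boxes that are not. For our states, the upper and lower time averages always give the same classification. We fix an integer $q\ge1$ and assume

$$
N=Mn,\qquad n\ge10,\qquad (q+2)n\le R\le\frac{N-3}{2},\qquad 0<\delta<\frac{3}{4\sqrt n}. \tag{3}
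$$

The values $N=500$, $n=10$, $R=150$ and $\delta\approx0.02$ of Ref. [9] satisfy (3) with $q=10$.

**A cycle of thin bands.** Let $g_\pm(x)=\pm\sqrt{(1-x)/\alpha}$ and $H=g_-\circ g_+$. For $\alpha$ near 2, the branch $g_+$ maps $[-\frac12,\frac14]$ into $(0.6,0.9)$, and $H$ maps the same interval contractively into $(-\frac12,-\frac14)$. The fixed point of $H$ lies on the 2-cycle of $f$, which is $(1\pm\sqrt5)/4$ at $\alpha=2$. For large even integers $k$ and $l$, set

$$
G=g_+\circ g_-^{k}\circ H^{l},\qquad K=k+2l+2 .
$$

This is a decreasing inverse branch of $f^{K-1}$. As a composition of contractions, it has $G''/G'$ bounded and $G'\to0$ as $k\to\infty$, uniformly in $l$.

For $p>0$, the equation $G(-p)-G(p)=\alpha p^2$ reads $p=\alpha^{-1}\int_{-1}^1|G'(ps)|\,ds$. By contraction it has a unique small solution, continuous in $\alpha$. At $\alpha=2$ we have $G<1$. At a fixed $\alpha<2$ we have $G>1$ for large $k$, because $g_-^k$ converges to a fixed point below $-1$. Hence $G(-p)=1$ at some parameter $\alpha_c$, with $\alpha_c\to2$ as $k\to\infty$.

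At $\alpha_c$, define the bands $I_0=[-p,p]$ and $I_t=f^t(I_0)$. Then $I_1=G(I_0)$, $I_K=I_0$, and

$$
f^K(0)=-p,\qquad f^K(\pm p)=p,\qquad (f^K)'(p)=4+O(p). \tag{4}
$$

Every band has length at most $2p$. The band $I_1$ ends at 1, and $I_2,\dots,I_{K-1}$ lie in $[-1,-\frac14)\cup(0.6,0.9)$. Since none of these meets $I_0$, the $K$ bands are disjoint.

A *pattern* $\omega\in\mathbb Z_K^N$ assigns a band, or phase, to each node. It is *admissible* if every node has a node of different phase within distance $R$.

**Lemma 1.** *Take $k$ large and then $l$ large. For every small $\sigma>0$ and all $(\alpha,\beta)$ sufficiently near $(\alpha_c,0)$, each admissible pattern has an open set $U_\omega$ with $T(\overline{U_\omega})\subset U_{\omega+\mathbf 1}$. Its $x$-part tends to $\prod_iI_{\omega_i}$ as $\sigma\to0$. For orbits in $U_\omega$, a box is coherent exactly when the phases of its $n+1$ nodes have the same parity.*

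*Proof.* Work first at $(\alpha_c,0)$. Put $c_t=f^t(0)$ and $\psi_t=1/(f^{t-1})'(1)$ for $1\le t\le K$, and read the indices of $c_t$ modulo $K$. For large $k$,

$$
\sum_{t=1}^K\psi_t(c_{t+j}-c_t)\le-\frac1{20}\qquad\text{for all }j\not\equiv0 . \tag{5}
$$

To see this, note that the first term is at most $-0.1$ and that $|\psi_t|$ decays geometrically, uniformly in $k,l$. For each fixed $t\ge2$ we have $\psi_t<0$ for large $k$, and $c_t\to-1$, while $c_{t+j}\ge-1$. The remaining terms therefore sum to at most $o(1)$.

Suppose every node is within $p$ of its band. When node $i$ moves to band $t$, its update is $f(x_i)+\sigma e$, where

$$
e=e_{i,t}+O(p),\qquad e_{i,t}=\frac1{2R}\sum_{j=i-R}^{i+R}(c_{t+\omega_j-\omega_i}-c_t).
$$

Let $\mathcal E_{i,t}$ be a closed interval of length $O(p)$ about $e_{i,t}$ containing all these inputs in its interior. Admissibility and (5) give $E_i:=\sum_t\psi_te_{i,t}\le-1/(40R)$.

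For $x\in I_0$ and arbitrary inputs in the $\mathcal E_{i,t}$, one circuit of the bands gives

$$
x\mapsto f^K(x)+\sigma\psi_K^{-1}\big(E_i+O(p)\big)+O_K(\sigma^2).
$$

Since $\psi_K=G'(-p)<0$, the number $h_i=E_i/\psi_K$ is positive. For small $Rp$ and then small $\sigma$, the correction to $f^K(x)$ lies between $0.9\sigma h_i$ and $1.1\sigma h_i$.

Set $J_{i,0}=[-p+\sigma h_i/2,\,p-\sigma h_i/2]$ and $J_{i,t}=f(J_{i,t-1})+\sigma\mathcal E_{i,t}$. By (4), $-p\le f^K\le p-1.75\sigma h_i$ on $J_{i,0}$. Consequently

$$
J_{i,K}\subset[-p+0.9\sigma h_i,\ p-0.65\sigma h_i]\subset\operatorname{int}J_{i,0}.
$$

Take $U_\omega$ to be $\prod_i\operatorname{int}J_{i,\omega_i}$ times a small cube about $y=0$. The inclusions are strict, so they persist for nearby $(\alpha,\beta)$.

For $l\gg k$, all nodes are close to the 2-cycle during all but a small fraction of each period. Parity determines which point of the cycle a node occupies. Thus $\chi$ is arbitrarily small in a box of constant parity. In any other box, two of the differences differ by at least $\sqrt5/2-o(1)$, so $\chi\ge\sqrt{5/(8n)}-o(1)>\delta$. ∎

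Let $B_\omega$ be the open set of initial conditions whose orbits enter $U_\omega$. Let $B_{\rm IN}$ be the union of these basins with ${\rm SI}=1$. Let $B_{\rm CH}$ be the union of those with $q$ consecutive coherent boxes and

$$
1-\frac{2q+2}{M}\le{\rm SI}\le1-\frac qM .
$$

For the values following (3), these chimeras have $0.56\le{\rm SI}\le0.8$.

## III. BASIN BOUNDARIES FOR CHIMERA STATES

The common boundary of the two open basins is $\Sigma=\overline{B_{\rm CH}}\cap\overline{B_{\rm IN}}$. We consider it in the whole phase space. We also consider the basins within the plane $\mathcal S$ scanned in Ref. [9], where node 0 is arbitrary and all other nodes start at the origin.

In either space, of dimension $D$, let $\mathcal U(\varepsilon)$ be the fraction of points of $[-3,3]^D$ whose $\varepsilon$-ball meets both basins. The uncertainty exponent [19] is

$$
\gamma=\lim_{\varepsilon\to0}\frac{\log\mathcal U(\varepsilon)}{\log\varepsilon}.
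$$

A common boundary of Hausdorff dimension $D$ in this cube forces $\gamma=0$. One of positive measure gives the stronger conclusion $\inf_\varepsilon\mathcal U(\varepsilon)>0$. Including further chimera or incoherent states can only increase $\mathcal U$.

**Theorem.** *Assume (3). There is $\sigma_0>0$ such that the following hold for every $\sigma\in(0,\sigma_0)$.*

*(a) For $\beta=0$ and all $\alpha$ in a set $\mathcal A$ of positive Lebesgue measure, the points of $\Sigma$ that synchronise have positive volume. Their relative measure in the tube $\{y=0,\ m\in[1-\alpha,1],\ |w|\le\epsilon\}$ tends to one as $\epsilon\to0$.*

*(b) For the same parameters, consider all admissible patterns with $\omega_i=\omega_{-i}$. The boundaries in $\mathcal S$ of the sets $B_\omega\cap\mathcal S$ have a common subset of positive area in every neighbourhood of the origin. There are at least $2^{\lfloor N/4\rfloor}$ such basins, including chimera and incoherent ones.*

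*(c) For every sufficiently small $\beta\ne0$, there is an interval of $\alpha$ with a residual subset on which $\dim_H(\Sigma\cap[-3,3]^{2N})=2N$. For each $\eta>0$, this dimension exceeds $2N-\eta$ on an open dense subset of the interval.*

*In particular, $\gamma=0$ in (a), in (b), and on the residual set in (c).*

The proof first locates pieces of each basin near a synchronous fixed point $P$. It then shows that they accumulate on the stable manifold of a synchronous cycle $Q$, and finally that the closure of this manifold is large.

### A. Patterns generated by a cosine profile

Take $\alpha=\alpha_c$, and let $P\approx\frac12$ be the positive fixed point of $f$, with multiplier $\lambda_P\approx-2$. For $c\in\mathbb Z_K$, define the open set of points of phase $c$:

$$
O_c=\{x:\ f^t(x)\in\operatorname{int}I_0\text{ for some }t\equiv-c \pmod K\}.
$$

A *gap* is a component of the set of points with a given first entry time into $I_0$.

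**Lemma 2.** *Put $\tau=(\frac14-p)^2/p$. Gaps have length at most $3/\tau$, and any two are separated by at least $\tau$ times the shorter length. The union of the $O_c$ is dense in $[-1,1]$. A nondegenerate subinterval of $[-1,1]$ not contained in a gap meets every $O_c$.*

*Proof.* Let $x$ first enter $I_0$ at time $t$, and put $\hat I=(-\frac14,\frac14)$. Let $Y_j$ be the component of $f^{-j}(\hat I)$ containing $f^{t-j}(x)$.

No $Y_j$ with $1\le j\le t$ meets $I_0$. Otherwise $K$ would divide $j$, since $I_0$ is the only band meeting $\hat I$. Then $Y_K$ would meet $I_0$, giving $Y_{K-1}=G(\hat I)$. This would imply $f^{t-K+1}(x)\in I_1$, and hence the earlier entry $f^{t-K}(x)\in I_0$.

Thus $f^t:Y_t\to\hat I$ is a diffeomorphism, and the gap $X\ni x$ is the preimage of $I_0$ in $Y_t$. Negative Schwarzian derivative implies expansion of cross-ratios [20]. So both components of $Y_t\setminus X$ have length at least $\tau|X|$, while $|Y_t|\le3$. Any other gap with entry time at most $t$ is mapped into the bands by $f^t$, so it cannot meet $Y_t$. This proves the first assertion.

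The critical point lands on a repelling cycle, so $f$ has neither periodic attractors nor wandering intervals [20]. Every subinterval of $[-1,1]$ therefore has an iterate containing 0, which gives density.

If the interval is not contained in a gap, it contains a piece adjacent to one. Some iterate then contains $(p,p+\epsilon)$ or its negative. The increasing branch of $f^K$ onto $[p,\frac14]$ has no fixed point other than $p$, since the next one would attract from one side. Further iterates therefore cover $[\frac18,\frac14]$. The fourth image of this interval contains $[0.45,1]$, a neighbourhood of $P$. That neighbourhood contains $g_+^t(0)$ for all large $t$, so every phase occurs. ∎

The next proof uses Newhouse's idea of thickness [21], with an avoidance argument similar to those in Schmidt games [22].

**Lemma 3.** *For large $k$ there is $\epsilon_0>0$ with the following property. Take $\rho=\lambda_P^{-2j}$ small, then $\sigma>0$ small, then $(\alpha,\beta)$ near $(\alpha_c,0)$. For every $\phi$ and each $B\in\{B_{\rm CH},B_{\rm IN}\}$, there are $|a|\le1$ and $0<b\le1$ such that $B$ contains all states with*

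$$
|x-P\mathbf 1-\rho(a\mathbf 1+b\xi^\phi)|\le\epsilon_0\rho,\qquad |y_i|\le2|\beta| . \tag{6}
$$

*For $\phi\in\{0,\pi\}$, the same holds for every symmetric admissible $B_\omega$.*

*Proof. Step 1: prescribing phases.* Let $\Psi(u)=\lim_tf^t(P+\lambda_P^{-t}u)$ be the linearising map at $P$. Choose a small $s_0\le\frac13$, independent of $k$, with $\frac12\le\Psi'\le2$ on $[-4s_0,4s_0]$. Pull the gaps and the sets $O_c$ back to this interval. The separation constant is still at least $\tau/4$.

Put $\theta=4/N^2$. Let $S$ be a set of nodes on which the values $\xi_i=\xi_i^\phi$ differ pairwise by at least $\theta$. We claim that arbitrary conditions

$$
u_i:=a+b\xi_i\in O_{\omega_i},\qquad i\in S,
$$

can be met in the square $|a|\le s_0$, $|b-2s_0|\le s_0$.

Set $Z=11N/\theta$. Call a square of half-side $s$ *good for $i$* if every gap meeting its image under $u_i$ has length at most $s/Z$. For large $k$ we have $\tau>16Z^2$, and the initial square is good for all nodes.

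Suppose a square centred at $(a_0,b_0)$ is good for all untreated nodes, and choose one of them, $j$. By Lemma 2, there is a point on the segment $b=b_0$, $|a-a_0|\le s/4$ where $u_j$ takes a value $u^*\in O_{\omega_j}$. Consider the part of the line $u_j=u^*$ with $|b-b_0|\le s/4$.

For each other untreated node $i$, the image of the square has length at most $4s$. It meets at most one gap longer than $s/Z^2$, because two such gaps are more than $4s$ apart. Along the line, $u_i=u^*+b(\xi_i-\xi_j)$. Hence $u_i$ comes within $2s/Z$ of that gap only on a $b$-interval of length at most $5s/(Z\theta)$. These intervals have total length below $s/2$.

Choose a point of the line outside them. The square of half-side $s/Z$ about it lies in the old square and is good for the other untreated nodes. Repeat on the same line until $u_j\in O_{\omega_j}$ throughout the square, and then treat the next node. This proves the claim.

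*Step 2: choosing the nodes.* We have

$$
\xi_i-\xi_j=-2\sin\!\big(\pi(i+j)/N+\phi\big)\sin\!\big(\pi(i-j)/N\big).
$$

So there is a reflection $i\mapsto i_0-i$ such that distinct nodes satisfy $|\xi_i-\xi_j|\ge\theta$ unless they are mirror images. Step 1 applies to every set containing no mirror pair.

For $B_{\rm IN}$, choose two adjacent nodes in each box in turn, and give them opposite parities. The mirror image of a box meets at most two boxes, so earlier choices exclude at most six candidate pairs. At most two more candidates are mirror pairs themselves. Since $n-1\ge9$, a choice remains.

For $B_{\rm CH}$, give phase zero to $q$ consecutive boxes and the following node, all on one side of the reflection. There is room by (3). This arc and its mirror image meet at most $2q+2$ boxes. Choose pairs as before in all the other boxes.

In both cases every node is within $(q+2)n\le R$ of both members of a chosen pair. Thus any completion of the pattern is admissible and belongs to the required class. For $\phi\in\{0,\pi\}$, mirror nodes have equal coordinates, and $S=\{0,\dots,\lfloor N/2\rfloor\}$ prescribes any symmetric pattern.

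*Step 3: persistence.* By density, perturb $(a,b)$ so that, at some common time $t$, every $f^t(\Psi(u_i))$ is interior to a band. This condition is open in $u\in\mathbb R^N$. Compactness of the circle of $\phi$ gives a uniform tolerance $\epsilon_0$ and finitely many times $t$.

For large $j$, we may replace $\Psi(u)$ by $f^{2j}(P+\rho u)$. The uncoupled network then maps the sets (6) into compact subsets of the interiors of products of bands. Continuity and Lemma 1 complete the proof. ∎

### B. A stable manifold in the common boundary

Let $\alpha$ be close to $\alpha_c$ as in Lemma 3. Let $Q$ be a fixed point of $f^\nu$ with $(f^\nu)'(Q)>1$, and put

$$
A_Q=\kappa^\nu(f^\nu)'(Q),\qquad A_P=\kappa^2f'(P)^2>3.
$$

We impose two conditions, which are verified in Sec. III C.

**(Q1)** $A_Q<1$, and $\log A_Q/\log A_P$ is irrational.

**(Q2)** There are points arbitrarily near $Q$ whose orbits land on $P$ without visiting 0.

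By (2), $W'=\mathsf M W$, where the matrix $\mathsf M$ depends affinely on the state. On the synchronous plane it splits into Fourier blocks

$$
\begin{pmatrix}\kappa_jf'(m)&\kappa_j\\ \beta&0\end{pmatrix}.
$$

Thus $A_Q$ and $A_P$ are the dominant transverse eigenvalues of $T^\nu$ at $Q$ and of $T^2$ at $P$. They are semisimple and belong to the modes $\pm1$. We keep the same names for the continuations of these points and eigenvalues near $(\alpha,0)$. The unstable manifold of $Q$ is a curve in the synchronous plane, and $W^s_{\rm loc}(Q)$ is an analytic hypersurface.

We use an estimate obtained by expanding the product. If $\sup_t\|\mathsf A^t\|\le C_0$ and $\sum_s\|\mathsf E_s\|\le\epsilon\le1$, then

$$
(\mathsf A+\mathsf E_{t-1})\cdots(\mathsf A+\mathsf E_0)=\mathsf A^t+O(\epsilon), \tag{7}
$$

with a constant depending only on $C_0$.

Orbits in $W^s_{\rm loc}(Q)$ converge exponentially. Applying (7) to their tails shows that the limit

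$$
\Phi(z)=\lim_{j\to\infty}A_Q^{-j}W_{\nu j}=\Pi_QW_0+O(|z-Q|\,|W_0|) \tag{8}
$$

exists in the dominant eigenspace, whose spectral projection is $\Pi_Q$. The convergence is uniform on a complex neighbourhood in the stable manifold. Hence $\Phi$ is analytic, and by (8) it is nonzero on a dense set.

**Lemma 4.** *Let $\rho$ be small, independently of $\sigma$ and $Q$. For all parameters in a neighbourhood $\mathcal O$ of $(\alpha,0)$, every smooth arc crossing $W^s_{\rm loc}(Q)$ transversally at a point $z$ with $\Phi(z)\neq0$ meets $B_{\rm CH}$ and $B_{\rm IN}$. If $z$ is symmetric under $i\mapsto-i$, the arc meets every symmetric admissible $B_\omega$.*

*Proof.* Both components of $\Phi(z)$ are multiples of one profile $\xi=\xi^\phi$. If $z$ is symmetric, then $\phi\in\{0,\pi\}$. We find a point of the arc whose orbit reaches (6).

By (Q2), the curve $W^u(Q)$ crosses the stable curve of $P$ transversally within the synchronous plane. The crossing persists, within distance $\rho$ of $P$, for nearby parameters. By the inclination lemma, there is a fixed $t_0$ such that the images of our arc under $T^{\nu j+t_0}$ contain subarcs converging to a short piece of $W^u(Q)$ through this crossing.

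During their passage near $Q$, the corresponding orbits are within $O(\vartheta^i+\vartheta^{j-i})$ of $Q$ at time $\nu i$, for some $\vartheta<1$. Apply (7) to the middle of the passage, and continuity to its two ends. It follows that $A_Q^{-j}W$ converges uniformly on the subarcs.

The limit is obtained by transporting $\Phi(z)$ along synchronous orbits, so it has the form $(c\xi,c'\xi)$. At $\beta=0$ we have $c'=0$, and $c\neq0$ because the connecting orbit avoids 0. Shrink $\mathcal O$ and the piece of $W^u(Q)$ so that $|c'|\le\rho|c|$ and $c$ is constant up to a factor $1+O(\rho)$. These choices do not depend on $z$. Changing the sign of $\xi$ if necessary, assume $c>0$, and take $(a,b)$ from Lemma 3.

By (Q1), the positive multiples of $\log A_Q$ are $\rho$-dense modulo $\log A_P$ throughout a small $\mathcal O$. There are therefore arbitrarily large $j,j'$ with

$$
cA_Q^jA_P^{j'}=\rho b\,(1+O(\rho)). \tag{9}
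$$

Follow the $j$th subarc for $2j'$ further steps. Choose coordinates $(u,s)$ for $(m,\bar y)$ that straighten the invariant curves of $P$, with $m=P+u$ on $s=0$. Within distance $O(\rho)$ of $P$, and for small enough $\mathcal O$,

$$
u'=f'(P)\,u\,(1+O(\rho))+O(|W|^2),\qquad |s'|\le\tfrac12|s|+O(|W|^2).
$$

As long as $|u_t|\le2\rho$ and $t\le2j'$, we have

$$
|W_t|=O(\rho)A_P^{t/2-j'} .
$$

Indeed, assume this up to the preceding step. Summing the $s$-inequality forwards and the $u$-equation backwards gives $\sum(|u|+|s|+|W|)=O(\rho)$. Then (7) and (9) give the bound at the next step.

The perturbation of the $u$-equation is thus $O(\rho^2)$, and it tends to zero at any fixed time as $j'\to\infty$. After a bounded number of steps, the subarc stretches across $|u|\le2\rho$. A subarc does so at every later step. Hence some point has $u_{2j'}=\rho a$. For that point, (7) and (9) give

$$
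x=P\mathbf 1+\rho(a\mathbf 1+b\xi)+O(\rho^2),\qquad |y_i|\le2|\beta| .
$$

The Fourier blocks at $P$ are uniformly diagonalisable, so the error constant depends only on $N$. For small $\rho$, this state satisfies (6). ∎

We now fix such a $\rho$. Lemmas 1 and 3 then determine $\sigma_0$. Fix $\sigma\in(0,\sigma_0)$ and put $\zeta=-\log\kappa>0$.

### C. Boundaries of positive volume

Firstly, we take $\beta=0$, so that $y=0$ after one step. We call $[1-\alpha,1]$ the *core*, and use the following results on the quadratic family.

1. Parameters with an attracting cycle are dense [23].
2. At the saddle-node opening a maximal periodic window, there is a parameter set of positive density with absolutely continuous invariant probabilities $\mu$ supported on the core. These measures converge weakly to the measure on the saddle-node cycle [24].
3. For almost every such parameter, $\mu$ is ergodic and equivalent to Lebesgue measure on the core. Its Lyapunov exponent $\lambda$ is positive, and the Lyapunov exponent of the critical value exists and equals $\lambda$ [25]. In particular, $f$ satisfies the Collet–Eckmann condition.
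4. A non-renormalisable Collet–Eckmann quadratic map is conjugate to a tent map of slope greater than $\sqrt2$, with Hölder conjugacy and inverse [26]. Consequently, an interval of length $\ell$ in the core covers the core after $O(\log(1/\ell))$ steps.

The proof of Lemma 2 shows that every interval strictly containing $I_0$ eventually covers $P$. Together with (4), this makes $\alpha_c$ the end of a maximal window. By result 1, other maximal windows accumulate at $\alpha_c$.

Choose one so close that Lemmas 1 and 3 apply near its saddle-node. By result 2 and upper semicontinuity of $\int\log|f'|\,d\mu$, there is a positive measure set $\mathcal A$ on which results 3 and 4 hold and

$$
0<\lambda<\zeta/2 .
$$

Remove the countably many parameters with a finite critical orbit. Also remove those where $A_Q^iA_P^j=1$ for some cycle $Q$ and positive integers $i,j$. For each period, such a relation is algebraic in $\alpha$. It fails for large $\alpha$, where all multipliers are large, so this second set is countable too.

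Fix $\alpha\in\mathcal A$ and write $D_t=(f^t)'$. For small $\eta>0$, let $\Gamma$ be a compact subset of the core on which

$$
A^{-1}e^{(\lambda-\eta)t}\le|D_t(m)|\le Ae^{(\lambda+\eta)t}\qquad(t\ge0) \tag{10}
$$

for some $A$. We may take $\Gamma$ of almost full length, or $\Gamma=\{1\}$.

Let $\Delta_t(m)$ be the complex disc about $m\in\Gamma$ of radius $d_t=de^{-(\lambda+4\eta)t}$. By (10), $|f'(f^tm)|\ge A^{-2}e^{-2\eta t}$. Induction shows that, for small $d$ and $u\in\Delta_t(m)$,

$$
\frac{f'(f^tu)}{f'(f^tm)}=1+O(de^{-\eta t}),\qquad \frac{D_{t+1}(u)}{D_{t+1}(m)}=1+O(d). \tag{11}
$$

In particular, $f^t(\Delta_t(m))$ contains a disc of radius ${\rm const}\cdot e^{-5\eta t}$ about $f^t(m)$.

**Choice of $Q$.** Take $m$ interior to the core. By result 4, the real part of $\Delta_t(m)$ covers the core after $t+O(\eta)t$ steps. It therefore contains a periodic point $Q$ with exponent at most $\lambda+O(\eta)<\zeta$. All cycles of $f$ are repelling, so (Q1) holds after doubling the period. Preimages of $P$ are dense and the critical orbit is infinite, so (Q2) holds as well.

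**Branches leading to $Q$.** Fix a small complex disc $\mathcal D$ about $Q$. We need the following property.

**(R)** Every disc of small radius $\ell$ centred in the core contains the image of $\mathcal D$ under a real inverse branch of $f^s$, with $s=O(\log(1/\ell))$. All intermediate images stay at distance at least $\ell^{O(1)}$ from 0. The constants depend only on $\alpha$ and $Q$.

To prove it, let the part of the core in the concentric half disc cover the core after $s_1=O(\log(1/\ell))$ steps. The points $g_+^i(Q)$ converge geometrically to $P$, and those with $0\le i\le s_1$ are ${\rm const}\cdot3^{-s_1}$ apart. One of them, $Q'$, is therefore at least ${\rm const}\cdot3^{-s_1}$ from the $s_1$ critical values of $f^{s_1}$.

Take a preimage of $Q'$ under $f^{s_1}$ in that part of the core. Since $|f'|\le4$ on the core, its orbit stays at least ${\rm const}\cdot12^{-s_1}$ from 0. The inverse branches along this orbit are bounded on a disc of radius ${\rm const}\cdot3^{-s_1}$ about $Q'$, so their derivatives near $Q'$ are $O(3^{s_1})$. First shrink $\mathcal D$ by pulling it back $O(\log(1/\ell))$ times around the cycle $Q$. Then apply $g_+^i$ and these branches. This gives (R).

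By a *graph* we mean a holomorphic curve $u\mapsto u\mathbf 1+w(u)$, with $\langle w\rangle=0$, that is real for real $u$.

**Lemma 5.** *Fix a sufficiently small $\eta$, a set $\Gamma$ as in (10), and $\theta>0$. Let $d$ be small. Consider a graph over the $d$-neighbourhood of $\Gamma$ with $|w|\le d^{2/3}$, and with $|\Pi w|\ge\theta|w|$ for real $u$. There is a map $h:\Gamma\to\mathbb R$ such that:*

*(i) $h-{\rm id}$ has supremum and Lipschitz constant $O(d^{1/3})$, and the point of the graph over $h(m)$ synchronises.*

*(ii) Every piece of the graph around this point has iterates containing graphs over $\frac12\mathcal D$ with arbitrarily small $w$. On their real parts $|\Pi w|\ge\frac\theta2|w|$, and $w$ vanishes only at images of its initial zeros.*

*Proof.* We construct maps $h_t:\Delta_t(m)\to\Delta_0(m)$, with $h_0={\rm id}$, such that the $t$th iterate of the point over $h_t(u)$ is $f^t(u)\mathbf 1+w_t(u)$ and

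$$
|w_t|\le2d^{2/3}\kappa^t|D_t(m)|=O(d^{2/3}e^{-\zeta t/3}). \tag{12}
$$

Given $h_t$, solve for $\tilde u$ in

$$
f^{t+1}(\tilde u)-\alpha\langle w_t(\tilde u)^2\rangle=f^{t+1}(u).
$$

By (10)–(12) and Rouché's theorem, there is a unique solution $\tilde u\in\Delta_t(m)$ whenever $|u-m|<(d_t+d_{t+1})/2$. It is holomorphic in $u$ and satisfies

$$
|\tilde u-u|=O\big(\sup|w_t|^2/|D_{t+1}(m)|\big)=O(d^{1/3}e^{-\zeta t/3})\,d_t . \tag{13}
$$

Set $h_{t+1}(u)=h_t(\tilde u)$. By (2) and (11), the bound on $w$ is multiplied at this step by at most

$$
\kappa|f'(f^tm)|\big[1+O(de^{-\eta t})+O(|w_t|e^{2\eta t})\big].
$$

The product of the brackets is below 2 for small $d$, which closes the induction.

Cauchy's estimate applied to (13) gives $|h_t'|\le2$, so $h_{t+1}-h_t$ also satisfies the bound (13). By uniqueness, the constructions for different $m$ agree on overlaps. The Lipschitz constant of $h_{t+1}-h_t$ on $\Gamma$ is therefore $O(d^{1/3}e^{-\zeta t/3})$. For points less than $d_{t+1}/2$ apart this is Cauchy's estimate, and for other pairs it follows from the supremum bound.

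Summing over $t$ gives $h=\lim h_t$. The nested sets $h_t(\Delta_t(m))$ shrink to $h(m)$, so (12) proves (i).

For (ii), apply (R) to the disc of radius $\ell={\rm const}\cdot e^{-5\eta t}$ in $f^t(\Delta_t(m))$. The following $s=O(\eta)t$ steps amplify deviations from synchronous orbits by at most $e^{O(\eta)t}$. Those synchronous orbits stay at least $e^{-O(\eta)t}$ from 0. For small $\eta$, the deviations are thus exponentially smaller than this distance, by (12). Parametrised by $\mathcal D$, the final mean is the identity plus $o(1)$. Rouché's theorem gives the required graph over $\frac12\mathcal D$.

Finally, along these real orbits, (2) has the form

$$
w'=\kappa f'(m)(C/\kappa+\mathsf E)w,\qquad \|\mathsf E\|=O(|w|/|m|).
$$

The errors sum to $O(d^{2/3})+o(1)$. On vectors of zero mean, $C/\kappa$ has norm one and preserves $\Pi w$. Estimate (7) gives the remaining assertions. ∎

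*Proof of (a).* Suppose $w(h(m))\ne0$. The graphs in Lemma 5(ii) cross $W^s_{\rm loc}(Q)$ transversally, arbitrarily near $Q$. By (8), $\Phi\ne0$ at the crossing. Lemma 4 shows that every subarc around the point over $h(m)$ meets both basins, so this point lies in $\Sigma$.

Apply this to the constant graphs $w\equiv w_0\ne0$ with $|\Pi w_0|\ge\theta|w_0|$. By Lemma 5(i), the set $h(\Gamma)$ has length $(1-o(1))|\Gamma|$ and lies within $o(1)$ of the core as $d\to0$. We may take $\Gamma$ of almost full length, and the excluded directions of $w_0$ have arbitrarily small measure when $\theta$ is small. Fubini's theorem proves the assertion about the tube. Pulling back by the submersion $(x,y)\mapsto C(f(x)+y)$ gives positive volume in $[-3,3]^{2N}$. ∎

*Proof of (b).* The first iterate of a point of $\mathcal S$ is

$$
x=\mathbf 1+s\,Ce_0,\qquad s=y^{(0)}-\alpha\big(x^{(0)}\big)^2,
$$

where $e_0$ is the unit vector of node 0. This line is a graph over $u=1+s/N$, with $w=O(|u-1|)$. Its direction satisfies $\Pi Ce_0=(2\kappa/N)\xi^0\ne0$.

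Lemma 5 with $\Gamma=\{1\}$ shows that arbitrarily short pieces about $s=0$ produce graphs over $\frac12\mathcal D$ with arbitrarily small $w$. Apply the lemma again to one of these, with $\Gamma\subset\frac14\mathcal D$ of positive length. All these states are symmetric. By Lemma 4, a set of values $s\neq0$ of positive length lies on the boundary of every symmetric admissible basin. Its preimage in $\mathcal S$ has positive area near the origin.

Filling half of the ring with blocks $01$ or $10$ and reflecting gives at least $2^{\lfloor N/4\rfloor}$ distinct admissible basins. Lemma 3 with $\phi=0$ supplies symmetric chimera and incoherent ones. ∎

### D. Boundaries of full dimension

Secondly, we take $\beta\ne0$, so that $T$ is a diffeomorphism. We use two results of Newhouse [21], also presented in Refs. [27,28]. Suppose a dissipative saddle $Q$ in a smooth family of planar diffeomorphisms has a quadratic homoclinic tangency that unfolds generically.

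**(N1)** Arbitrarily nearby there is a parameter interval in which such tangencies of $Q$ are dense.

**(N2)** Arbitrarily nearby there are horseshoes, homoclinically related to $Q$, whose stable laminations have arbitrarily large thickness. They come from return maps with arbitrarily long passages near $Q$, so their orbits spend an arbitrarily large fraction of the time near that cycle.

A Cantor set of thickness $\tau$ has Hausdorff dimension at least $\log2/\log(2+1/\tau)$ [28].

*Proof of (c).* Fix $\alpha_1\in\mathcal A$, with its cycle $Q$ and the neighbourhood $\mathcal O$ of Lemma 4. Since $\Phi\ne0$ on a dense set and $\Sigma$ is closed and invariant,

$$
\overline{W^s(Q)}\subset\Sigma\qquad\text{for }(\alpha,\beta)\in\mathcal O,\ \beta\neq0 . \tag{14}
$$

Arbitrarily near $\alpha_1$ there is a parameter $\alpha_2$ at which the critical orbit of $f$ lands on $Q$. Otherwise all real preimages of $Q$ would continue over a parameter interval without crossing the critical orbit. At $\alpha_1$, one such preimage lies between 0 and $f^t(0)$ for every $t\geq1$. The kneading sequence would then be constant and aperiodic on the interval, contradicting result 1.

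At $(\alpha_2,0)$, the curve $W^u(Q)$ passes through the critical point and returns to $W^s_{\rm loc}(Q)$ with a quadratic fold. The fold moves across with nonzero speed in $\alpha$, by transversality at strictly preperiodic quadratic parameters [29]. Local invariant manifolds depend smoothly on $(\alpha,\beta)$, also at $\beta=0$. The implicit function theorem therefore gives a generically unfolding quadratic homoclinic tangency in $\mathcal O$ for every small $\beta\ne0$. Take an interval from (N1) inside $\mathcal O$.

Fix $\eta>0$. By (N2), a dense set of $\alpha$ in this interval has a synchronous horseshoe $\Lambda$, homoclinically related to $Q$, with dimension greater than $1-\eta$ along unstable curves. Since $Q$ is transversally attracting, a fixed iterate contracts the transverse directions near its orbit. By making the fraction of time spent there large, we ensure that $\Lambda$ is transversally attracting too. All these properties are open in $\alpha$.

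Thus $\Lambda$ is a hyperbolic set of $T$ with one unstable direction. The inclination lemma and (14) give $W^s(\Lambda)\subset\Sigma$. Its stable leaves have codimension one, and bounded distortion makes their holonomies bi-Lipschitz. Each line in an open family of parallel transversals therefore meets $W^s(\Lambda)$ in a set of the same dimension, greater than $1-\eta$.

The slicing inequality for Hausdorff dimension [30] gives dimension greater than $2N-\eta$ for $\Sigma$ near $\Lambda\subset(-3,3)^{2N}$. Intersecting the open dense parameter sets for $\eta=1,\frac12,\frac13,\dots$ completes the proof. ∎

## IV. CONCLUSIONS

The vanishing of the uncertainty exponent between chimera and incoherent states, observed numerically in Ref. [9], occurs exactly in the Hénon ring. With nonzero Jacobian, the common boundary has full dimension on a residual subset of a parameter interval. With zero Jacobian it has positive volume, so the uncertain fraction stays bounded below at every resolution. Perturbations of one node then give access to exponentially many patterns.

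The result also shows that $\gamma=0$ does not imply that either of the two basins being compared is riddled. Our basins $B_{\rm CH}$ and $B_{\rm IN}$ are open. Their common boundary has positive volume because both accumulate on a third basin, that of the synchronous attractor, which is partially riddled.

The bound $\sigma_0$ given by the proof is extremely small and depends on $N$. The theorem does not cover the simulated values $(\alpha,\beta)=(1.44,0.164)$ and $0.12\le\sigma\le0.24$. It also leaves open whether $\Sigma$ can have positive volume for $\beta\ne0$, and whether a chimera attractor of (1) can itself have a riddled basin.
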